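# A blowup formula for Lie algebroid cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formula for the cohomology of the real projective blowup of a Lie algebroid along an arbitrary Lie subalgebroid, with coefficients in any representation. It extends the theorem of Mazzeo–Melrose and Schüßler's theorem on blowups of transversals. Without transversality a new term appears. A fibrewise Fourier transform identifies it with the cohomology of a complex of symbols, concentrated on the conormal directions that annihilate the anchor. We deduce a sharp range of degrees in which the Mazzeo–Melrose formula holds, a cohomological characterisation of transversals, and closed formulas over transversals of any codimension. We also compute the new term in several cases; for isolated tangencies with a foliation it is given by Milnor numbers.

**Contents.** 1. Introduction · 2. Forms on the blowup · 3. The blowup formula · 4. Blowups of transversals · 5. Non-transverse submanifolds · A. The Fourier transform of homogeneous functions

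## 1. Introduction

When a complex manifold is blown up along a submanifold, the cohomology of the result is expressed by that of the manifold and of the centre [GH]. Lie algebroids can be blown up as well, and one would like a similar formula for them.

We work with the real projective blowup of [DS]; see [GL] for hypersurfaces and [Ob] for a detailed account. It starts from a *pair* $(A,B)$: a Lie algebroid $A\Rightarrow M$ with anchor $\rho$, and a Lie subalgebroid $B\Rightarrow N$ over a closed embedded submanifold $\iota\colon N\hookrightarrow M$ of codimension $n\geq1$. The submanifold is replaced by the projectivisation $\pi\colon\mathbb P\to N$ of its normal bundle $\nu$. One obtains a Lie algebroid $\tilde A=\mathrm{Blup}(A,B)\Rightarrow\tilde M$ and a blow-down map $p_A\colon\tilde A\to A$ covering $p\colon\tilde M\to M$.

For a hypersurface, $\mathrm{Blup}(TM,TN)$ is the b-tangent bundle. Its cohomology is $\mathrm H^\bullet(M)\oplus \mathrm H^{\bullet-1}(N)$ by the Mazzeo–Melrose theorem [Me, Proposition 2.49]. Other modifications of $TM$ along a hypersurface are treated in [Sc, La, BW].

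The closest earlier result is due to Schüßler [Sch]. He assumes that $N$ is a transversal and that $B$ is the largest subalgebroid over it, $\iota^!A=\rho^{-1}(TN)$. For odd $n$ he proves
$$\mathrm H^\bullet(\tilde A)\cong \mathrm H^\bullet(A)\oplus \mathrm H^{\bullet-1}(\iota^!A),$$
and for even $n$ he obtains a long exact sequence. For a general pair he shows that the cokernel of $p_A^*$ on forms depends only on jets along $N$.

In this paper we remove both hypotheses and allow coefficients in a representation $V\ne0$ of $A$. Pullbacks and restrictions of $V$ are again denoted by $V$.

Put $W=A|_N/B$ and $c=\operatorname{rank}W$. The anchor induces the *normal anchor* $\bar\rho\colon W\to\nu$. The *characteristic set*
$$\Sigma=\{[\zeta]\in\mathbb P(\nu^*):\zeta\circ\bar\rho=0\}$$
does not depend on $B$, and is empty exactly when $N$ is a transversal.

Let $\hat{\mathrm H}^\bullet_N(A,V)$ be the formal cohomology along $N$, that is, the cohomology of forms modulo forms flat along $N$. Let $\lambda$ be a positive smooth function on $M\setminus N$ which near $N$ is a Euclidean fibre norm in a tubular neighbourhood. Every pair has a canonical *Mazzeo–Melrose map*
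$$\mu\colon \mathrm H^j(A,V)\oplus\hat{\mathrm H}^{j-1}_N(A,V)\to \mathrm H^j(\tilde A,V),\qquad([\alpha],[\beta])\mapsto[p_A^*\alpha+d(\log\lambda\cdot p_A^*\beta)].$$
The use of $\log\lambda$ follows [MO, Sch].

We measure the failure of $\mu$ to be bijective by two complexes, defined in Section 3.1. The *symbol complex* $\mathcal S=\prod_{k\geq0}\mathcal S_k$ consists of sections of vector bundles over $\mathbb P(\nu^*)$. Its differential is the Fourier transform of the Taylor series of $d$ along $N$. The subcomplex $\Delta$ of polynomial symbols consists of the sections of a finite rank bundle over $N$. It is zero if $n$ is odd or $c<n$.

**Theorem 1 (The blowup formula).** *For every pair $(A,B)$ there are vector spaces $R^j$ and long exact sequences*
$$\dots\to \mathrm H^j(A,V)\oplus\hat{\mathrm H}^{j-1}_N(A,V)\xrightarrow{\mu}\mathrm H^j(\tilde A,V)\to R^j\to \mathrm H^{j+1}(A,V)\oplus\hat{\mathrm H}^{j}_N(A,V)\to\dots\tag{1}$$
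$$\dots\to \mathrm H^j(\Delta)\oplus \mathrm H^{j-1}(\Delta)\to \mathrm H^j(\mathcal S)\to R^j\to \mathrm H^{j+1}(\Delta)\oplus \mathrm H^j(\Delta)\to\dots\tag{2}$$
*In particular, $R^\bullet\cong \mathrm H^\bullet(\mathcal S)$ if $n$ is odd or $c<n$. Moreover, restricting $\mathcal S$ to any open set $O\supseteq\Sigma$ in $\mathbb P(\nu^*)$ is a quasi-isomorphism.*

**Theorem 2 (The range of the Mazzeo–Melrose formula).**

1. *Let $r<n$, and suppose that $\bar\rho$ has rank at least $r$ everywhere. Then $\mu$ is bijective in degrees $j<r$ and injective in degree $r$. For all $1\le r<n$ there is such a pair for which $\mu$ has infinite-dimensional cokernel in degree $r$.*
2. *The following are equivalent: $N$ is a transversal; $\mathrm H^\bullet(\mathcal S)=0$ for every subalgebroid $B$ over $N$; $\mathrm H^\bullet(\mathcal S)=0$ for the zero subalgebroid $B=0_N$.*

Thus, in odd codimension, $\mu$ is an isomorphism for all $B$ if and only if $N$ is a transversal. Over a transversal we obtain a closed formula in either parity.

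**Theorem 3 (Blowups over transversals).** *Let $N$ be a transversal and $B$ any Lie subalgebroid over $N$. Then*
$$\mathrm H^\bullet(\tilde A,V)\cong\begin{cases}\mathrm H^\bullet(A,V)\oplus \mathrm H^{\bullet-1}(\iota^!A,V)&n\text{ odd},\\ \mathrm H^\bullet(A|_{M\setminus N},V)\oplus \mathrm H^{\bullet-1}(\pi^!\iota^!A,V)&n\text{ even}.\end{cases}$$
*The map $p_A^*$ takes values in the first summand. It is the identity for odd $n$ and the restriction for even $n$.*

In the first line, the case $B=\iota^!A$ with trivial coefficients is Schüßler's theorem. The second line replaces his long exact sequence by a direct sum.

The remaining results concern submanifolds that are not transversals. We write $o(\cdot)$ for orientation bundles, extended flatly to a neighbourhood of $N$.

**Theorem 4 (Constant rank).** *Suppose that $\bar\rho$ has constant rank $r<n$, with image $I\subset\nu$.*

1. *If $r$ is odd, then $\mu$ embeds $\hat{\mathrm H}^{\bullet-1}_N(A,V)$ into the cokernel of $p_A^*$, and $N$ has a tubular neighbourhood $U$ with*
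$$\mathrm H^j(\mathrm{Blup}(A|_U,B),V)\cong \mathrm H^j(A|_U,V)\oplus\hat{\mathrm H}^{j-1}_N(A,V)\oplus R^j.$$
2. *If $r=n-1$ and $B=\rho^{-1}(TN)$, then $R^j\cong\hat{\mathrm H}^{j-r}_N\big(A,V\otimes o(I)\otimes o(\nu/I)^{\otimes r}\big)$.*

Call a pair *nondegenerate* if $\sigma(\zeta)=\zeta\circ\bar\rho$, viewed as a section of $W^*$ over $\nu^*\setminus0$, is transverse to zero. This holds whenever $B=\rho^{-1}(TN)$.

**Theorem 5 (The cohomology of the symbol complex).**

1. *For a nondegenerate pair, $\Sigma$ is a manifold on which $B$ acts. There are rank one representations $\mathcal L_k$ of $B\ltimes\Sigma$, given by (7), such that the graded pieces of $\mathcal S$ satisfy*
$$\mathrm H^j(\mathcal S_k)\cong \mathrm H^{j-c}(B\ltimes\Sigma,\mathcal L_k\otimes V).$$
2. *Let $A=T\mathcal F$ for a foliation of codimension one, $B=0_N$ and $V=\mathbb R$. Suppose that $N$ is tangent to the leaves only at isolated points $y$, with finite Milnor numbers $m_y$. Then $\mathrm H^j(\mathcal S)=0$ for $j\neq c$, and $\mathrm H^c(\mathcal S)\cong\prod_y\mathbb R[[t]]^{m_y}$ as vector spaces.*

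The groups in the first part form the first page of the spectral sequence of $\mathcal S$, which we do not claim degenerates in general. Also, if $N$ is invariant then $\Sigma=\mathbb P(\nu^*)$. In that case Theorem 1 is a duality between $\mathbb P(\nu)$ and $\mathbb P(\nu^*)$, rather than a reduction to a smaller space.

The analytic ideas we use are classical: homogeneous and conormal distributions [Hö, Sections 3.2, 7.1, 18.2], and the principle that a system of equations is microlocally trivial off its characteristic variety [SKK]. For $\mathcal D$-modules, the blowup of the origin is related to the Fourier transform in [DE]. Conormal leafwise currents appear in [AKL], and finite parts of forms singular along a submanifold in [FK]. Our filtration of forms on $A$ is that of [MS].

### Organization of the paper

In Section 2 we describe forms on the blowup by their expansions along $\mathbb P$. In Section 3 we construct the symbol complex and prove Theorems 1 and 2. Section 4 contains the proof of Theorem 3, and Section 5 those of Theorems 4 and 5. The Appendix provides the statement on Fourier transforms that we need.

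## 2. Forms on the blowup

### 2.1 Two lemmas on complexes

**Lemma 2.1.** *Let $K=K^{(0)}\supseteq K^{(1)}\supseteq\dots$ be subcomplexes with $K=\varprojlim K/K^{(k)}$. If $\mathrm H^j(K^{(k)}/K^{(k+1)})=0$ for all $k$, then $\mathrm H^j(K)=0$. A filtered chain map between two such complexes is a quasi-isomorphism if it is one on all graded pieces.*

*Proof.* A $j$-cocycle in $K^{(k)}$ can be moved into $K^{(k+1)}$ by subtracting some $db_k$ with $b_k\in K^{(k)}$. Iterating, the series $\sum b_k$ converges to a primitive. For the second claim, apply the first to the mapping cone. ∎

**Lemma 2.2.** *For complexes $K_0\subseteq K_1\subseteq K_2$ there is a long exact sequence*
$$\dots\to \mathrm H^j(K_0)\oplus \mathrm H^{j-1}(K_2/K_1)\to \mathrm H^j(K_1)\to \mathrm H^j(K_2/K_0)\to \mathrm H^{j+1}(K_0)\oplus \mathrm H^j(K_2/K_1)\to\dots$$
*with maps $([a],[b])\mapsto[a+db]$, $[u]\mapsto[u]$ and $[u]\mapsto([du],-[u])$.*

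*Proof.* The maps are well defined and consecutive ones compose to zero. A cocycle of $K_1$ that is exact in $K_2/K_0$ has the form $a+db$, which gives exactness at $\mathrm H^j(K_1)$.

If $du=da$ and $u=v+dw$ with $a\in K_0$ and $v\in K_1$, then $[u]$ comes from the cocycle $v-a\in K_1$. Finally, if $a+db=dv$ with $v\in K_1$, then $([a],[b])$ is the image of $[v-b]$. ∎

### 2.2 Expansions along $\mathbb P$

Write $\Omega=\Omega^\bullet(A,V)$ and $\tilde\Omega=\Omega^\bullet(\tilde A,V)$. Since $p_A$ is an isomorphism over the dense set $M\setminus N$, we regard them as subcomplexes
$$\Omega\subseteq\tilde\Omega\subseteq\Omega^\bullet(A|_{M\setminus N},V).$$

Choose a tubular neighbourhood $\nu\subseteq M$ and a fibre metric, with unit sphere bundle $\mathbb S$. Over $\nu$, identify $A$ and $V$ with the pullbacks of $B\oplus W$ and $V|_N$, by isomorphisms inducing the identity on $B$, $W$ and $V|_N$. A form then becomes a function with values in
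$$E=\bigoplus_{s,t}E^{s,t},\qquad E^{s,t}=\Lambda^sB^*\otimes\Lambda^tW^*\otimes V|_N.$$
Locally we use coordinates $y$ on $N$, linear fibre coordinates $x$ on $\nu$, and frames $\eta$ of $B^*$ and $\xi$ of $W^*$.

The blowup of $\nu$ is covered by charts with coordinates $(y,x^i,(x^l/x^i)_{l\ne i})$. On the $i$-th chart, the forms $\eta$ and $\xi/x^i$ give a frame of $\tilde A^*$. The anchor of $\tilde A$ is tangent to $\mathbb P=\{x^i=0\}$. See [Sch, Section 3] for these facts.

We say that a smooth form $f$ on $\nu\setminus0$ has *weight* $k\in\mathbb Z$ if
$$f^{s,t}(\tau x)=\tau^{k-t}f^{s,t}(x)\qquad\text{for all }\tau\in\mathbb R^\times.$$
So $x$ and $\xi$ have weight $1$, while $y$ and $\eta$ have weight $0$. Let $F_k$ be the space of forms of weight $k$, and $P_k\subseteq F_k$ the subspace of fibrewise polynomial ones. Put $F=\prod_{k\geq0}F_k$ and $P=\prod_{k\geq0}P_k$.

**Lemma 2.3.** *Taylor expansion along $\mathbb P$ is a surjection $\tilde\Omega\to F$ which maps $\Omega$ onto $P$. Its kernel is the space of forms on $A$ that are flat along $N$.*

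*Proof.* The map $(\tau,\theta)\mapsto\tau\theta$ lifts to a double cover $\mathbb R\times\mathbb S\to p^{-1}(\nu)$. By the description of the frames, $f\in\tilde\Omega$ if and only if each $g(\tau,\theta)=\tau^tf^{s,t}(\tau\theta)$ extends smoothly across $\tau=0$.

Since $g(-\tau,-\theta)=(-1)^tg(\tau,\theta)$, the $k$-th Taylor coefficient $g_k(\theta)$ has parity $(-1)^{k-t}$. It therefore defines an element of $F_k$ by $\tau\theta\mapsto\tau^{k-t}g_k(\theta)$. Both surjectivity claims follow from Borel's lemma, after averaging over the deck transformation.

If all $g_k$ vanish, then every derivative of $f$ is $O(|x|^l)$ for all $l$, locally uniformly in $y$. Hence $f$ extends flatly over $N$. The converse is clear. ∎

The statement on the kernel was proved in [Sch, Section 4].

Next we adjoin a logarithm:
$$\Omega_{\log}=\tilde\Omega+\log\lambda\cdot\Omega.$$
On the $i$-th chart, $\lambda$ is $|x^i|$ times a positive smooth function. Hence $d\log\lambda\in\Omega^1(\tilde A)$, and $\Omega_{\log}$ is a complex. A change of $\lambda$ alters $\log\lambda$ by a smooth function on $\tilde M$, so neither $\Omega_{\log}$ nor $\mu$ depends on $\lambda$.

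For smooth $g$, the function $g\log|\tau|$ is smooth only if $g$ is flat at $\tau=0$. Thus, for $\beta\in\Omega$, we have $\log\lambda\cdot\beta\in\tilde\Omega$ exactly when $\beta$ is flat along $N$. Together with Lemma 2.3 this gives
$$\mathrm H^\bullet(\Omega_{\log}/\tilde\Omega)=\hat{\mathrm H}^\bullet_N(A,V),\qquad\Omega_{\log}/\Omega\cong(F\oplus P\log|x|)/P.\tag{3}$$

### 2.3 The differential

Let $\mathcal A$ be the algebra of formal sums $\sum_{l\geq0}D_l$, where $D_l$ is a differential operator on $E$-valued functions on $\nu$ that has fibrewise polynomial coefficients and raises weights by $l$. An element of $\mathcal A$ is determined by its action on $P$.

Expand the coefficients of $d$ along $N$. The forms $dx$ and $d\xi$ restrict to zero on the subalgebroid $B$, so their expansions start in weight $1$. Hence $d$ does not lower weights, and its expansion is an element $\sum_{l\geq0}d_l\in\mathcal A$ of square zero. The expansions of Section 2.2 can be differentiated term by term, so this element gives the differential on $(F\oplus P\log|x|)/P$ in (3).

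Counting weights and degrees, $d_0x^i$ is $\sum_a\bar\rho^i_a\xi^a$ plus terms of type $x\eta$, and $d_0\xi^a$ consists of terms of types $\eta\xi$ and $x\eta\eta$. On forms involving only $y$ and $\eta$, the operator $d_0$ is the differential of $\Omega^\bullet(B,V)$. Therefore
$$d_0=\partial+\nabla+\gamma,\qquad\partial=\sum_{a,i}\bar\rho^i_a(y)\,\xi^a\wedge\frac{\partial}{\partial x^i},\tag{4}$$
where $\partial$, $\nabla$ and $\gamma$ change $(s,t)$ by $(0,1)$, $(1,0)$ and $(2,-1)$, respectively.

## 3. The blowup formula

### 3.1 The symbol complex

Let $\zeta$ be the fibre coordinates on $\nu^*$ dual to $x$.

**Definition 3.1.** Let $\mathcal S_k$ be the space of smooth $E$-valued fibre densities $g(y,\zeta)|d\zeta|$ on $\nu^*\setminus0$ such that
$$g^{s,t}(\tau\zeta)=|\tau|^{-n}\tau^{t-k}g^{s,t}(\zeta)\qquad\text{for all }\tau\in\mathbb R^\times.\tag{5}$$
Let $\Delta_k\subseteq\mathcal S_k$ consist of the fibrewise polynomial elements. Put $\mathcal S=\prod_{k\geq0}\mathcal S_k$ and $\Delta=\prod_{k\geq0}\Delta_k$, graded by $s+t$.

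Each $\mathcal S_k$ is the space of sections of a vector bundle over $\mathbb P(\nu^*)$. For odd $n$ no nonzero polynomial satisfies (5), so $\Delta=0$. For even $n$,
$$\Delta_k^{s,t}=\Gamma\big(E^{s,t}\otimes\mathrm{Sym}^{t-k-n}\nu\otimes|\det\nu|\big).$$
This vanishes unless $n+k\le t\le c$. In particular, $\Delta$ is zero in degrees below $n$, and zero altogether if $c<n$.

For $D\in\mathcal A$ define $\check D$ by the substitution
$$x^i\mapsto-\frac{\partial}{\partial\zeta_i},\qquad\frac{\partial}{\partial x^i}\mapsto\zeta_i.\tag{6}$$
On operators raising the degree in $x$ by $e$, this is $\mathrm i^e$ times conjugation by the fibrewise Fourier transform, taken from Schwartz functions on $\nu$ to Schwartz densities on $\nu^*$. So $D\mapsto\check D$ is multiplicative and independent of the local frame.

The operator $\check D_l$ maps $\mathcal S_k$ to $\mathcal S_{k+l}$, preserves polynomials, and is local on $\mathbb P(\nu^*)$. Thus $\check d=\sum\check d_l$ makes $\mathcal S$ a complex with subcomplex $\Delta$. It likewise makes a complex of the sections $\mathcal S(O)$ over any open $O\subseteq\mathbb P(\nu^*)$. The filtration by $k$ is complete, with graded pieces $(\mathcal S_k,\check d_0)$.

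**Lemma 3.2.** *Up to isomorphism, $\mathcal S$ and $\Delta$ do not depend on the choices of Section 2.2.*

*Proof.* Two sets of choices are related by a transformation
$$(\psi f)(y,x)=G(y,x)\,f(y+a,x+b),\qquad a=O(|x|),\quad b=O(|x|^2),$$
where $G$ does not lower weights. In its Taylor expansion
$$\sum_{\alpha,\beta} G\,\frac{a^\alpha b^\beta}{\alpha!\beta!}\partial_y^\alpha\partial_x^\beta,$$
the term with indices $\alpha,\beta$ raises weights by at least $|\alpha|+|\beta|$. Hence $\psi$ defines an element of $\mathcal A$, and so does its inverse. Since $\psi$ intertwines the two expansions of $d$, the operator $\check\psi$ is the required isomorphism. ∎

### 3.2 Proof of Theorem 1

Put $\mathcal S_{\log}=\mathcal S\oplus\Delta\log|\zeta|$. The derivatives of $\log|\zeta|$ are homogeneous, so $[\check d_l,\log|\zeta|]$ maps $\mathcal S_k$ to $\mathcal S_{k+l}$. Hence $\mathcal S_{\log}$ is a complex, and $\mathcal S_{\log}/\mathcal S\cong\Delta$ as complexes. The key step is the following duality.

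**Proposition 3.3.** *The fibrewise Fourier transform induces an isomorphism of complexes*
$$\Omega_{\log}/\Omega\cong\mathcal S_{\log}/\Delta.$$

*Proof.* We use (3) and the notation of the Appendix. Fix $k,s,t$, and put $q=k-t$ and $\epsilon=(-1)^q$. Over a chart $N'\subseteq N$, choose an orthonormal frame of $\nu$ and a frame of $E^{s,t}$. The corresponding components of the two sides are then direct sums of copies of
$$C^\infty\big(N',X(q,\epsilon)/\Pi(q,\epsilon)\big)\quad\text{and}\quad C^\infty\big(N',X(-n-q,\epsilon)/\Pi(-n-q,\epsilon)\big).$$

The isomorphism of Fréchet spaces $\Phi$ from Lemma A.1 identifies these. Being linear and continuous, it commutes with derivatives in $y$ and with multiplication by functions of $y$. It transforms $x^i$ and $\partial/\partial x^i$ according to (6). Hence it intertwines $D$ and $\check D$ for all $D\in\mathcal A$.

By $\mathrm O(n)$-equivariance the local isomorphisms agree on overlaps. Using a partition of unity on $N$, they give the global isomorphism. ∎

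By (4) and (6), the leading part of $\check d_0$ is an algebraic operator:
$$\check\partial=\sigma\wedge\,,\qquad\sigma(\zeta)=\zeta\circ\bar\rho.$$
Over $\{\zeta_i\neq0\}$, the complex $(\mathcal S_k^{s,\bullet},\check\partial)$ is a direct sum of copies of the Koszul complex of the functions $\sigma_1/\zeta_i,\dots,\sigma_c/\zeta_i$. Let $\mathcal K_k^{s,t}$ denote its cohomology sheaves on $\mathbb P(\nu^*)$.

**Lemma 3.4.**

1. *The sheaves $\mathcal K_k^{s,t}$ vanish outside $\Sigma$, and $\mathrm H^t(\mathcal S_k^{s,\bullet}(O),\check\partial)=\Gamma(O,\mathcal K_k^{s,t})$ for every open $O$.*
2. *If $e$ of the functions $\sigma_a/\zeta_i$ have independent differentials at a point of $\Sigma$, then the stalk of $\mathcal K_k^{s,t}$ at that point vanishes for $t<e$.*

*Proof.* Choose a metric on $W$. Outside $\Sigma$, contraction with $\sigma/|\sigma|^2$ is a contracting homotopy. Taking sections is exact on sheaves of $C^\infty$-modules, which proves the first part.

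In the second part, the $e$ functions belong to a coordinate system. By Hadamard's lemma they form a regular sequence in the ring of smooth germs. Their Koszul complex thus has cohomology only in degree $e$, where it consists of the germs of functions on their common zero set. Filter the full Koszul complex by the degree in the remaining $c-e$ generators. The graded pieces are copies of the smaller complex shifted upwards, and the claim follows. ∎

*Proof of Theorem 1.* Define $R^j=\mathrm H^j(\Omega_{\log}/\Omega)$. Lemma 2.2 applied to $\Omega\subseteq\tilde\Omega\subseteq\Omega_{\log}$ gives (1), in view of (3). Applied to $\Delta\subseteq\mathcal S\subseteq\mathcal S_{\log}$ it gives (2), by Proposition 3.3.

Let $O\supseteq\Sigma$ be open. By Lemma 3.4, the restriction $\mathcal S_k^{s,\bullet}\to\mathcal S_k^{s,\bullet}(O)$ is a quasi-isomorphism for $\check\partial$. Now apply Lemma 2.1 twice: first to the finite filtration of $(\mathcal S_k,\check d_0)$ by $s$, and then to the filtration of $\mathcal S$ by $k$. ∎

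### 3.3 Proof of Theorem 2

*First part.* At each point of $\Sigma$, some $r$ components of $\sigma$ are independent linear forms on the fibre of $\nu^*$. So Lemma 3.4 applies with $e=r$. Lemma 2.1, used twice as above, gives $\mathrm H^j(\mathcal S)=0$ for $j<r$.

For such $j$ we have $j+1<n$, so $\Delta^j=\Delta^{j+1}=0$. Hence $R^j=0$ by (2), and the claim on $\mu$ follows from (1).

For sharpness, let $A\subset T\mathbb R^n$ be spanned by $\partial_1,\dots,\partial_r$, with $N=\{0\}$, $B=0$ and $V=\mathbb R$. Then $c=r<n$ and $\check d=\sum_{a\le r}\zeta_a\xi^a\wedge$. So $R^r=\mathrm H^r(\mathcal S)$ is the product, over all $k\geq0$, of spaces of sections of line bundles on $\Sigma=\mathbb{RP}^{n-r-1}$. It is infinite-dimensional.

Also $\mathrm H^{r+1}(A)=0$ for degree reasons, and $\hat{\mathrm H}^r_N(A)=0$ because $\partial_1$ is surjective on power series. By (1), the cokernel of $\mu$ in degree $r$ is $R^r$.

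*Second part.* If $N$ is a transversal, take $O=\emptyset$ in Theorem 1 to get $\mathrm H^\bullet(\mathcal S)=0$ for every $B$.

Conversely, let $B=0_N$ and suppose that $[\zeta]\in\Sigma$. Then $\check d_0=\sigma\wedge$, and $c$ is the top degree of $\mathcal S$. Evaluation of the $\mathcal S_0$-component at $\zeta$ is a nonzero linear map on $\mathcal S^c$ which vanishes on coboundaries. Hence $\mathrm H^c(\mathcal S)\neq0$. ∎

## 4. Blowups of transversals

We use the normal form of [BLM, Section 4].

**Theorem 4.1.** *Let $T\subseteq M$ be a transversal and $A_T=\rho^{-1}(TT)$. There are a tubular neighbourhood $\mathrm{pr}\colon U\to T$ and an isomorphism $A|_U\cong\mathrm{pr}^!A_T$ restricting to the identity on $A_T$.*

In this situation $V|_U$ is the pullback of the representation $V|_T$. Indeed, $V$ is flat along the fibres of $\mathrm{pr}$, so parallel transport identifies the bundles. If $a\in\Gamma(\mathrm{pr}^!A_T)$ projects to a section of $A_T$, its brackets with vertical sections are vertical. Hence the action of $a$ preserves fibrewise parallel sections of $V$, and on those it can be read off along $T$.

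In the rest of this section $N$ is a transversal and $B'=\iota^!A$. Every subalgebroid $B$ over $N$ is contained in $B'$.

**Lemma 4.2.** *The natural maps*
$$\hat{\mathrm H}^\bullet_N(A,V)\to \mathrm H^\bullet(B',V),\qquad \mathrm H^\bullet(\mathrm{Blup}(A,B'),V)\to \mathrm H^\bullet(\mathrm{Blup}(A,B),V)$$
*are isomorphisms.*

*Proof.* We use the weights of the pair $(A,B')$. Its normal anchor is an isomorphism, so $\partial$ is the fibrewise de Rham differential of $\nu$. If $\mathcal E$ is the Euler vector field, then
$$\partial i_{\mathcal E}+i_{\mathcal E}\partial=k\quad\text{on }F_k.$$
Filtering by $s$ shows that $(P_k,d_0)$ is acyclic for $k>0$. Since $P_0=\Omega^\bullet(B',V)$, Lemma 2.1 gives the first isomorphism; compare [MS].

Now write $B'=B\oplus K$. For a form with $u$ factors from $K^*$, the weight with respect to $B$ exceeds the weight with respect to $B'$ by $u$. By Lemma 2.3, the forms on $\mathrm{Blup}(A,B')$ are a subcomplex of those on $\mathrm{Blup}(A,B)$, and the quotient is the finite sum $\bigoplus_{k<0}G_k$. Here $G_k\subseteq F_k$ consists of the forms with at least $-k$ factors from $K^*$.

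Filter the quotient by $k$ and then by $s$. The remaining differential is $\partial$. Both $\partial$ and $i_{\mathcal E}$ preserve $G_k$, and $k\ne0$, so the quotient is acyclic. ∎

**Lemma 4.3.** *For even $n$, the restriction $\mathrm H^\bullet(p^!A,V)\to \mathrm H^\bullet(A|_{M\setminus N},V)$ is an isomorphism.*

*Proof.* By the Mayer–Vietoris sequence and Theorem 4.1, we may assume that $M=\nu$ and that $A$ and $V$ are pulled back from $N$. The two Lie algebroids are then the pullbacks of $B'$ to the fibre bundles $\tilde M\to N$ and $\nu\setminus0\to N$.

Filter both complexes by the number of factors from $B'^*$. The graded pieces are the fibrewise de Rham complexes with values in $\Lambda^sB'^*\otimes V|_N$. The fibrewise deformation retractions onto $\mathbb P$ and $\mathbb S$ reduce the restriction map to pullback along $\mathbb S\to\mathbb P$.

This pullback is injective, and its cokernel consists of the vertical forms that are odd under the antipodal map. Since $n$ is even, all harmonic forms on the round sphere $S^{n-1}$ are even. So the cokernel is contracted by the fibrewise operator $d^*G$, where $G$ is the Green operator. Lemma 2.1 finishes the proof. ∎

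*Proof of Theorem 3.* For odd $n$ we have $\Delta=0$ and $\Sigma=\emptyset$. So $\mu$ is an isomorphism by Theorem 1, and Lemma 4.2 identifies its domain.

For even $n$ we may assume $B=B'$, by Lemma 4.2. By [Sch, Section 5.2], $\mathbb P$ is a transversal of codimension one for $p^!A$, and
$$\mathrm{Blup}(A,\iota^!A)\cong\mathrm{Blup}(p^!A,\pi^!\iota^!A),$$
compatibly with the maps to $A$. The odd case now gives
$$\mathrm H^\bullet(\tilde A,V)\cong \mathrm H^\bullet(p^!A,V)\oplus \mathrm H^{\bullet-1}(\pi^!\iota^!A,V),$$
with $p_A^*$ the pullback into the first summand. It remains to apply Lemma 4.3. ∎

## 5. Non-transverse submanifolds

### 5.1 Constant rank

Suppose that $\bar\rho$ has constant rank $r<n$ and image $I$, and write $\nu=I\oplus C$. A small tubular neighbourhood $T$ of $N$ in $C$ is a transversal of codimension $r$. We have $B\subseteq A_T$, and $N$ is invariant for $A_T$. We reduce the symbol complex to this invariant situation.

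Let $\mathcal S_T$ be the symbol complex of $(A_T,B)$ with coefficients in $V\otimes o(I)$, modified by an additional factor $(\operatorname{sgn}\tau)^r$ on the right of (5).

**Proposition 5.1.** $\mathrm H^j(\mathcal S)\cong \mathrm H^{j-r}(\mathcal S_T)$.

*Proof.* By Theorem 4.1 and Lemma 3.2, we may work on $U=I\oplus C$, with $A$ and $V$ pulled back from $T\cong C$. Choose a metric on $I$ and a metric connection on $U\to T$. This splits $A$ into the pullbacks of $I$ and $A_T$, and gives $W=I\oplus W_T$.

Let $u^1,\dots,u^r$ be orthonormal fibre coordinates on $I$, with dual coordinates $v_i$. Let $\theta$ and $\Theta$ be the skew-symmetric connection and curvature matrices, regarded as forms on $A_T$. With $\xi^i=du^i+\theta^i_lu^l$, and summing over repeated indices,
$$d=d_T+\xi^i\partial_{u^i}-\theta^i_l\big(u^l\partial_{u^i}+\xi^l\partial_{\xi^i}\big)+\Theta^i_l\,u^l\partial_{\xi^i}.$$

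For a symbol $g$, let $\kappa(g)$ be the restriction to $v=0$ of the coefficient of $\xi^1\cdots\xi^r$, with these factors written on the right. Since
$$|\tau|^{-n}\tau^r=(\operatorname{sgn}\tau)^r|\tau|^{-(n-r)},$$
this defines a map $\kappa\colon\mathcal S^\bullet\to\mathcal S_T^{\bullet-r}$ preserving $k$.

Only indices $i\neq l$ occur in the terms containing $\theta$. Hence, after the substitution (6), each term of $d-d_T$ produces symbols that either vanish at $v=0$ or lack some $\xi^i$. Therefore $\kappa\check d=\check d_T\kappa$.

Filter successively by $k$, by $s$ and by the degree in $W_T^*$. What remains on the source is the Koszul complex of $v_1,\dots,v_r$, and on the target the zero differential. As in Lemma 3.4, $\kappa$ is a quasi-isomorphism between these. Lemma 2.1 concludes the proof. ∎

The $v_i$ also form a regular sequence on polynomials. So the same proof shows that $\kappa$ is a quasi-isomorphism from $\Delta$ to the polynomial part of $\mathcal S_T$.

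*Proof of Theorem 4.* We keep the model $U=I\oplus C$. Contracting the fibres of $U\to T$ gives the usual homotopy operator, which preserves flatness along $N$. Hence restriction to $A_T$ induces isomorphisms on $\mathrm H^\bullet(A|_U,V)$ and on $\hat{\mathrm H}^\bullet_N(A,V)$.

For the first part, consider the involution $\vartheta$ of $A|_U$ and $V|_U$ induced by $u\mapsto-u$. It fixes $A_T$ pointwise, so it acts as the identity on the two groups just mentioned. Choose the metric on $\nu$ so that $I\perp C$. Then $\vartheta$ acts on the sequences (1) and (2) for $A|_U$, and on symbols it changes the signs of the $v_i$ and $\xi^i$.

Thus $\kappa\vartheta=(-1)^r\kappa$. For odd $r$ it follows that $\vartheta=-1$ on $\mathrm H^\bullet(\mathcal S)$ and on $\mathrm H^\bullet(\Delta)$. Taking invariant parts in (2) gives $\vartheta=-1$ on $R^\bullet$. So the connecting maps in (1) vanish for $A|_U$, which yields the direct sum.

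The component $R^j\to\hat{\mathrm H}^j_N(A,V)$ of the connecting map is the same for $M$ as for $U$, by (3). It therefore vanishes for $M$ too, and exactness of (1) gives the injectivity claim.

In the second part $c=n-1$, so $R^j\cong \mathrm H^{j-r}(\mathcal S_T)$. Since $C$ is a line bundle, the factor $(\operatorname{sgn}\tau)^r$ amounts to a twist by $o(C)^{\otimes r}$. So $\mathcal S_T$ is the ordinary symbol complex of $(A_T,B)$ with coefficients in $V'=V\otimes o(I)\otimes o(C)^{\otimes r}$.

Now $N$ is a hypersurface in $T$ and $B=A_T|_N$, so $\mathrm{Blup}(A_T,B)=A_T$. Proposition 3.3 and (3) give
$$\mathrm H^\bullet(\mathcal S_T)\cong\hat{\mathrm H}^\bullet_N(A_T,V')\cong\hat{\mathrm H}^\bullet_N(A,V').\qquad∎$$

**Example 5.2.** In the second part of Theorem 2 one cannot replace $0_N$ by $\rho^{-1}(TN)$. Let $I$ be a nonorientable plane bundle over $N=S^1$. Let $A$ be the b-tangent bundle of the hypersurface $I\subset M=I\oplus\mathbb R$, with $B=\rho^{-1}(TN)$ and $V=\mathbb R$.

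Then $n=3$, $r=2$, and $A_T$ is the product of $TS^1$ with the b-tangent bundle of $(\mathbb R,0)$. The de Rham complex of $S^1$ with coefficients in $o(I)$ is acyclic, so $R^j\cong\hat{\mathrm H}^{j-2}_N(A_T,o(I))=0$. Thus $\mu$ is an isomorphism, although $N$ is nowhere transverse to the anchor.

### 5.2 Nondegenerate pairs

For a nondegenerate pair, $\Sigma\subseteq\mathbb P(\nu^*)$ is a submanifold of codimension $c$. Let $\mathcal O(1)$ be the dual of the tautological line bundle on $\mathbb P(\nu^*)$, and put
$$\mathcal L_k=\big(\det W^*\otimes|\det\nu|\otimes|\mathcal O(1)|^{-n}\otimes\mathcal O(c-k)\big)\big|_\Sigma.\tag{7}$$

*Proof of Theorem 5, first part.* Lemma 3.4 applies with $e=c$. Hence $(\mathcal S_k^{s,\bullet},\check\partial)$ has cohomology only for $t=c$, where by (5) it is
$$Q^s=\Gamma(\Sigma,\Lambda^sB^*\otimes\mathcal L_k\otimes V).$$

From $d_0^2=0$ we get
$$\partial\nabla+\nabla\partial=0,\qquad\nabla^2=-\partial\gamma-\gamma\partial.$$
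So $\check\nabla$ descends to a differential on $Q$. The projection $\mathcal S_k^\bullet\to Q^{\bullet-c}$ is a chain map, and filtering by $s$ shows that it is a quasi-isomorphism.

It remains to identify $Q$. By Section 2.3, $\nabla$ is the covariant exterior derivative of operators $\nabla_b$, depending $C^\infty(N)$-linearly on $b\in\Gamma(B)$. The first order part of $\nabla_b$ is a linear vector field on $\nu$ covering $\rho(b)$. By (6), the first order part of $\check\nabla_b$ is the dual linear vector field $X_b$ on $\nu^*$.

Since $\check\nabla_b$ descends to $Q^0$, the field $X_b$ preserves the vanishing ideal of $\Sigma$ and so is tangent to $\Sigma$. Since $\check\nabla^2=0$ on $Q$, we have $[\check\nabla_b,\check\nabla_{b'}]=\check\nabla_{[b,b']}$ on $Q^0$. Taking first order parts gives $[X_b,X_{b'}]=X_{[b,b']}$ on $\Sigma$.

Thus $B$ acts on $\Sigma$, and the case of trivial coefficients makes $\mathcal L_k$ a representation of $B\ltimes\Sigma$. By the Leibniz rule, $Q=\Omega^\bullet(B\ltimes\Sigma,\mathcal L_k\otimes V)$. ∎

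If the choices of Section 2.2 can be made so that $d_l=0$ for $l>0$, then $\mathcal S$ is the product of its graded pieces. In this formally linear case,
$$\mathrm H^j(\mathcal S)\cong\prod_{k\geq0}\mathrm H^{j-c}(B\ltimes\Sigma,\mathcal L_k\otimes V).$$

### 5.3 Isolated tangencies

Let $A=T\mathcal F$ for a foliation of codimension one. Near a point where $N$ is tangent to the leaf, let $f$ be a submersion defining $\mathcal F$, and put $g=f|_N$. The *Milnor number* of the point is the codimension of the ideal $(\partial g/\partial y^1,\partial g/\partial y^2,\dots)$ in the ring of smooth germs on $N$.

*Proof of Theorem 5, second part.* The set $\Sigma$ consists of one point over each tangency. Near a tangency, $f-g(y)$ vanishes on $N$ and has nonzero differential, so we may take it as the normal coordinate $x^1$. Then $A$ has the frame
$$\partial_{x^2},\dots,\partial_{x^n},\qquad\partial_{y^l}-\frac{\partial g}{\partial y^l}\partial_{x^1}.$$

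In the chart $\zeta_1=1$, the components of $\sigma$ are $\zeta_2,\dots,\zeta_n$ and the functions $-\partial g/\partial y^l$. These are $c$ germs in $c$ variables $z$, and they generate an ideal of codimension $m_y$.

This ideal contains a power of the maximal ideal, so $|\sigma|\geq C|z|^e$ near $z=0$ for some $C,e>0$. Contraction with $\sigma/|\sigma|^2$ therefore preserves flat germs, and the Koszul complex of flat germs is acyclic.

By Borel's lemma the quotient is the Koszul complex over $\mathbb R[[z]]$. There the components of $\sigma$ are a system of parameters, hence a regular sequence. The cohomology is thus concentrated in degree $c$ and has dimension $m_y$.

Since $B=0_N$, we have $\check d_0=\check\partial$. By Lemma 3.4, $\mathrm H^\bullet(\mathcal S_k)=\prod_y\mathbb R^{m_y}$, placed in the top degree $c$. Choose linear lifts $\mathrm H^c(\mathcal S_k)\to\mathcal S_k^c$. Their product is a filtered chain map to $\mathcal S$, and it is a quasi-isomorphism by Lemma 2.1. Recording $k$ as the exponent of $t$ gives the claim. ∎

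## Appendix A. The Fourier transform of homogeneous functions

The following lemma rearranges classical facts [Hö, Sections 3.2 and 7.1]. We include a proof because the exceptional integer degrees are exactly the ones we need.

Let $q\in\mathbb Z$ and $\epsilon=\pm1$, and let $\mathcal E$ be the Euler vector field of $\mathbb R^n$. Let $\Pi(q,\epsilon)$ be the space of homogeneous polynomials of degree $q$ and parity $\epsilon$. It is zero unless $q\geq0$ and $\epsilon=(-1)^q$. Put
$$X(q,\epsilon)=\{f\in C^\infty(\mathbb R^n\setminus0):f(-x)=\epsilon f(x),\ (\mathcal E-q)f\in\Pi(q,\epsilon)\}.$$
This is a closed subspace of $C^\infty(\mathbb R^n\setminus0)$. Its elements are exactly the sums $f_0+h\log|x|$, where $h\in\Pi(q,\epsilon)$ and $f_0$ is positively homogeneous of degree $q$ and parity $\epsilon$. Indeed, one takes $h=(\mathcal E-q)f$.

**Lemma A.1.** *For $q\in\mathbb Z$ and $\epsilon=(-1)^q$ there are $\mathrm O(n)$-equivariant isomorphisms of real Fréchet spaces*
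$$\Phi\colon X(q,\epsilon)/\Pi(q,\epsilon)\to X(-n-q,\epsilon)/\Pi(-n-q,\epsilon)$$
*such that $\Phi(x^if)=-\partial_{\zeta_i}\Phi f$ and $\Phi(\partial_{x^i}f)=\zeta_i\Phi f$.*

*Proof.* At first we allow complex values and arbitrary $\epsilon$. Let $Z(q,\epsilon)$ be spanned by the distributions $\partial^\alpha\delta$ with $|\alpha|=-n-q$ and $(-1)^{|\alpha|}=\epsilon$. Let $Y(q,\epsilon)$ be the space of distributions $u$ on $\mathbb R^n$ that have parity $\epsilon$, are smooth outside $0$, and satisfy
$$(\mathcal E-q)u\in\Pi(q,\epsilon)+Z(q,\epsilon).$$

We claim that restriction $Y\to X$ is surjective with kernel $Z$. The statement on the kernel follows from $\mathcal E\partial^\alpha\delta=-(n+|\alpha|)\partial^\alpha\delta$.

For surjectivity let $f\in X$. If $q>-n$, then $f$ is locally integrable and defines an extension $\dot f\in Y$. If $q=-n-l$ with $l\geq0$, then $f$ is homogeneous. Let $\langle\dot f,\phi\rangle$ be the constant term in the expansion of $\int_{|x|>\varepsilon}f\phi$ as $\varepsilon\to0$. By the divergence theorem, $\langle(\mathcal E-q)\dot f,\phi\rangle$ is the constant term of $\varepsilon^{-l}\int_{S^{n-1}}f(\theta)\phi(\varepsilon\theta)\,d\theta$, namely
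$$\sum_{|\alpha|=l}\frac{\partial^\alpha\phi(0)}{\alpha!}\int_{S^{n-1}}f(\theta)\theta^\alpha\,d\theta.$$
So again $\dot f\in Y$. This proves the claim, and gives $X/\Pi=Y/(\Pi+Z)$.

Every $u\in Y$ is the sum of a compactly supported distribution and a smooth function $w$ with $\partial^\alpha w=O(|x|^{q+1-|\alpha|})$ at infinity. Hence $u$ is tempered. Let $\hat u$ be its Fourier transform, with kernel $e^{-\mathrm ix\cdot\zeta}$. For each $\beta$, the function $\partial^\alpha(x^\beta w)$ is integrable once $|\alpha|$ is large. So $\hat u$ is smooth outside $0$.

The Fourier transform preserves parity and carries $\mathcal E-q$ to $-(\mathcal E+n+q)$. It maps $\Pi(q,\epsilon)$ onto $Z(-n-q,\epsilon)$, and $Z(q,\epsilon)$ onto $\Pi(-n-q,\epsilon)$. It therefore maps $Y(q,\epsilon)$ to $Y(-n-q,\epsilon)$, bijectively by Fourier inversion. This induces an $\mathrm O(n)$-equivariant bijection between the quotients $X/\Pi$.

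The map $f\mapsto\dot f$ is weakly continuous into the tempered distributions. So the linear map $X(q,\epsilon)\to X(-n-q,\epsilon)$, sending $f$ to the Fourier transform of $\dot f$ restricted to $\zeta\ne0$, has closed graph and is continuous. The same applies to the inverse transform.

Finally let $\epsilon=(-1)^q$, and set $\Phi[u]=[\mathrm i^q\hat u]$. The Fourier transform of a real distribution is real if the distribution is even, and imaginary if it is odd. Hence $\Phi$ preserves real structures.

Multiplication by $x^i$ and the derivative $\partial_{x^i}$ map $Y(q,\epsilon)$ to $Y(q\pm1,-\epsilon)$, and likewise for $\Pi$ and $Z$. The two formulas now follow from $\widehat{x^iu}=\mathrm i\,\partial_{\zeta_i}\hat u$ and $\widehat{\partial_{x^i}u}=\mathrm i\,\zeta_i\hat u$. ∎
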